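\documentclass[10pt]{llncs}
\usepackage{amssymb,amsmath}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{Faster Data Structures for Approximate Orthogonal Range Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give faster data structures for estimating the number $k$ of points in an orthogonal range up to an additive error $k^{\rho}$. On the $n\times n$ grid, $O(n\log\log n)$ space suffices for query time $O(\log\log n+\tau)$, where $\tau=\min\{1/\rho,\ \log(k+2)/\log\log n\}$ and $\rho\in[0,1)$ is chosen at query time. We prove that this time is optimal for all $\rho$ and $k$. In three dimensions we obtain $O(\log\log n+\tau^2)$ time with $O(n\log^{1+\eps}n)$ space. For fixed $\rho>0$ this is the optimal $O(\log\log n)$, and dominance queries need only linear space. In one dimension, a dynamic Las Vegas data structure of linear size answers queries for fixed $\rho>0$ in $O(\log\log U/\log\log\log U)$ time, where $U$ is the size of the universe. This is also optimal.
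\end{abstract}

\section{Introduction}

Counting the points of a set $P$ in an axis-parallel box is harder than deciding whether the box is empty. For $n$ points on the $n\times n$ grid and $n\log^{O(1)}n$ space, emptiness takes $\Theta(\log\log n)$ time~\cite{CLP11,PT06}, while counting takes $\Theta(\log n/\log\log n)$ time~\cite{JMS04,P07}. In three dimensions emptiness still takes $O(\log\log n)$ time, and the best bound for counting is $O((\log n/\log\log n)^2)$~\cite{JMS04}.

\emph{Approximate counting} lies between the two problems. Most work asks for the number $k$ of points in the range up to a factor $1+\eps$~\cite{AHZ10,ABR01,CW16,M06,R17}. Nekrich~\cite{N09} introduced a stronger requirement, an additive error $k^\rho$ with $\rho<1$. We call an integer $k'$ a \emph{$\rho$-approximate} answer if
\[ |k'-k|\le k^{\rho}/2,\qquad 0\le\rho<1 . \]
Such an answer decides emptiness. For $\rho=0$ it is exact (we put $0^0=1$). Rounding $\rho$ down, we may assume that it is $0$ or the reciprocal of an integer. We improve the bounds of~\cite{N09}, and the later bounds known to us, in one, two and three dimensions.

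\medskip\noindent{\bf Dynamic 1-D Data Structure.}
A constant-factor estimate can be found in constant time, both for static~\cite{ABR01} and for dynamic sets~\cite{M06}. For error $k^\rho$ with $\rho$ fixed, the linear space structure of~\cite{N09} spends the time of a dynamic predecessor search on each query. This is $O(\log\log U\cdot\log\log n)$ deterministically and $O(\log\log U)$ with randomization. In linear space, predecessor search requires $\Omega(\log\log U)$ time in the worst case~\cite{PT06}. We show in Section~\ref{sec:1d} that approximate counting is strictly easier.
\begin{itemize}
\item For fixed $\rho>0$, queries can be answered in $O(\log\log U/\log\log\log U)$ worst-case time with linear space and $O(\log\log U)$ expected amortized update time. The query time is optimal even for static structures of polynomial size. Unlike the structure of~\cite{N09}, ours uses randomization in its updates.
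\end{itemize}

\noindent{\bf Counting in 2-D and 3-D.}
When $\rho$ is part of the query, Nekrich achieves $O(\rho^{-1}\log\log n)$ time with $O(n\log^4n)$ space in 2-D. In 3-D he achieves $O((\log\log n)^3+\rho^{-2.71}\log\log n)$ time with $O(n\log^7n)$ space. He also gives smaller structures for fixed $\rho$. Chan and Wilkinson~\cite{CW16} later showed that $O(n\log\log n)$ space suffices in 2-D for $(1+\eps)$-approximate counting in $O(\log\log n)$ time, and for exact counting in $O(\log\log n+\log k/\log\log n)$ time. In 3-D, Chan's point location structure~\cite{C13} lowers the term $(\log\log n)^3$ to $(\log\log n)^2$. We know of no better published bound even for $(1+\eps)$-approximate dominance counting. The method of Afshani, Hamilton and Zeh~\cite{AHZ10} takes $O(\log(n/k))$ time, and Rahul~\cite{R17} notes that it does not go below $(\log\log n)^2$ on the word RAM. Put
\[ \tau=\min\Bigl\{\frac1\rho,\ \frac{\log(k+2)}{\log\log n}\Bigr\}. \]
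Our main results are the following. In each of them $\rho$ is given with the query.
\begin{itemize}
\item In 2-D, a query takes $O(\log\log n+\tau)$ time with $O(n\log\log n)$ space (Theorem~\ref{th:2d}). No structure of size $n\log^{O(1)}n$ is faster, for any $\rho$ and any bound on $k$ (Theorem~\ref{th:lb}).
\item In 3-D, a query takes $O(\log\log n+\tau^2)$ time with $O(n\log^{1+\eps}n)$ space (Theorem~\ref{th:3d}). The case $\rho=0$ extends the output-sensitive exact counting of~\cite{CW16} to three dimensions.
\item For dominance queries and $\rho\ge(\log n)^{\eps-1/2}$, the same query times hold with $O(n)$ space (Theorem~\ref{th:dom}). In particular, $(1+\eps)$-approximate 3-D dominance counting takes linear space and optimal $O(\log\log n)$ time.
\end{itemize}
These space bounds equal the best known for emptiness queries in $O(\log\log n)$ time~\cite{CLP11}. Our 3-D query time is optimal when $\tau=O(\sqrt{\log\log n})$. For larger $\tau$ we prove only $\Omega(\log\log n+\tau)$. Section~\ref{sec:lb} explains why the remaining gap is an open problem about exact counting.

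We work on the word RAM, and space is measured in words unless bits are specified. Logarithms are binary, $[n]=\{0,\dots,n-1\}$, and $\eps>0$ is an arbitrarily small constant. The static results are stated for points in $[n]^d$; larger coordinates add the cost of predecessor search.

\section{Dynamic Approximate Counting}\label{sec:1d}

In this section $P\subseteq[U]$ and the word size is $w=\log U$. We use three known structures.
\begin{description}
\item[(D1)] In linear space, with $O(\log w)$ expected update time, one can find some key of $P\cap[a,b]$, or learn that there is none, in $O(\log\log w)$ time~\cite{MPP05}.
\item[(D2)] There is a constant $c_0$ such that $g$ keys can be preprocessed in $O(g^{c_0})$ time and space for predecessor queries in $O(\log w/\log\log w)$ time~\cite{BF02}.
\item[(D3)] A set of $w^{O(1)}$ keys can be kept in linear space with constant time per insertion, deletion and rank query~\cite{PT14}.
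\end{description}
As in~\cite{N09}, we keep slightly outdated prefix sums in an exponential tree~\cite{AT07}. As in the static structure of~\cite{ABR01}, a query starts from an arbitrary key in the range. This lets us visit only a constant number of nodes with a predecessor search.

\begin{theorem}\label{th:1d}
For every fixed $\rho\in(0,1)$ there is a linear space data structure that gives $\rho$-approximate answers to interval queries in $O(\log w/\log\log w)$ worst-case time and supports updates in $O(\log w)$ expected amortized time.
\end{theorem}
\begin{proof}
We may assume that $w$ exceeds a constant depending on $\rho$. Let $\eta=\min\{\rho/2,1/(2c_0)\}$ and $W_j=w^{(1+\eta)^j}$.

Every node of our tree owns an interval of $[U]$, and the children of a node partition its interval. The \emph{weight} of a node is the number of keys in its interval. The leaves form level $0$. A node on level $j$ has weight at most $8W_j$, and at least $W_j$ unless it is the root. A root above level $0$ has at least two children. So there are $O(\log w)$ levels, and a node on level $j\ge1$ has at most $8W_{j-1}^{\eta}$ children.

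Each node stores its exact weight and links to its parent and to its two neighbors on the same level. A leaf stores its keys in (D3) and an array of its ancestors. An internal node on level $j$ stores (D2) for the left endpoints of its children, and the prefix sums of their weights. The sums are recomputed when the list of children changes, and after every $\lceil W_{j-1}^\eta\rceil$ updates below the node. Hence they are never wrong by more than $W_{j-1}^\eta$. We also keep $P$ in (D1), a hash table with constant lookup time that maps keys to leaves~\cite{DK94}, and a $y$-fast trie~\cite{W83} on the left endpoints of the leaves. Level $j\ge1$ has at most $n/W_{j-1}$ nodes of $O(\sqrt{W_{j-1}})$ words each, so the space is $O(n)$.

An update finds its leaf in the trie and adjusts the weights of the ancestors. Recomputing prefix sums costs $O(1)$ amortized time per level. A node on level $j$ that becomes too heavy is split evenly. A node that becomes too light is merged with an adjacent sibling, and the result is split evenly if its weight exceeds $6W_j$. The root is added or removed as in a B-tree. Since children have weight $o(W_j)$, the new nodes have weights between $2W_j-1$ and $6W_j$. So $\Omega(W_j)$ updates pass through them before they violate a weight bound. Rebuilding the data of these nodes and of their parent, and correcting the arrays and hash entries below them, takes $O(W_j)$ expected time. An update therefore costs $O(\log w)$ in total.

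To answer a query $[a,b]$, we find a key $x\in[a,b]$ by (D1), returning $0$ if there is none. Let $u_j$ be the ancestor of $x$ on level $j$, and let $J_j$ be the union of the intervals of $u_j$ and its neighbors. Then $J_j\subseteq J_{j+1}$. Binary search in the ancestor array finds the least $j$ with $[a,b]\subseteq J_j$ in $O(\log\log w)$ time. If $j=0$, we count exactly in three leaves. Otherwise $[a,b]$ contains the whole interval of a neighbor of $u_{j-1}$, so $k\ge W_{j-1}\ge w$.

It remains to estimate the ranks of $a$ and $b$ among the keys in $J_j$. Fix a constant $s$ with $(1+\eta)^{1-s}\le\eta$. For $a$, we add up the weights of the nodes of $J_j$ to its left. Then we descend towards $a$ for $\min\{s,j\}$ levels, using (D2) and adding one prefix sum on each level. If we reach a leaf, we add the exact rank of $a$ in it. Otherwise we ignore the at most $8W_{j-s}\le8W_{j-1}^\eta$ keys of the last node. We treat $b$ in the same way. The total error is at most $2(s+8)W_{j-1}^{\eta}\le2(s+8)k^{\rho/2}\le k^\rho/2$.\qed
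\end{proof}

\begin{theorem}\label{th:1dlb}
Fix $\rho\in(0,1)$. A static structure with $n^{O(1)}$ cells of $O(w)$ bits that always gives $\rho$-approximate answers needs $\Omega(\log w/\log\log w)$ probes for some $n$ and some query.
\end{theorem}
\begin{proof}
Beame and Fich~\cite{BF02} prove this bound for predecessor search with polynomial space. Given $N$ keys, put $R=(2N)^{\lceil1/(1-\rho)\rceil}$ and replace each key $x$ by $xR,\dots,xR+R-1$. The number of keys grows polynomially and their length by a constant factor. The interval $[0,yR+R-1]$ contains $R$ times as many keys as $[0,y]$ did. The error is at most $(NR)^\rho/2<R/2$, so rounding gives the rank of $y$, and a table gives its predecessor.\qed
\end{proof}

\section{Approximate Counting in 2-D and 3-D}\label{sec:23d}

From now on $d\in\{2,3\}$, $n=2^\lambda$ is large, and words have $\Theta(\lambda)$ bits. A set of $m$ points is in \emph{rank space} if its coordinates on each axis are $0,\dots,m-1$. Using $d$ arrays, we may assume that $P$ is in rank space. An \emph{orthant} is a product of half-lines. After reflection it is the set of points dominated by its apex, and a dominance query counts the points in an orthant. When a 3-D statement is applied to a planar set, we add a third coordinate that queries do not restrict. We use the following known results.
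\begin{description}
\item[(S1)] For $m$ points in $[M]^d$, $O(m\log M)$ bits suffice to translate a query into their rank space in $O(\log\log M)$ worst-case time~\cite{FKS84,W83}.
\item[(S2)] There is a constant $\alpha\ge1$ such that every set $S\subset\mathbb R^3$ has, for every $t\ge1$, a \emph{$t$-shallow cutting}. This is a family of at most $\max\{1,\alpha|S|/t\}$ downward orthants, called cells, with at most $\alpha t$ points each. Every downward orthant with at most $t$ points is contained in a cell~\cite{A08,AT18}.
\item[(S3)] A \emph{BSP} (orthogonal binary space partition) is obtained from a box by repeatedly cutting a box in two with an axis-parallel hyperplane. Every planar tiling by $g$ rectangles is refined by a BSP with $O(g)$ leaves~\cite{DF92,PY92}.
\item[(S4)] For a BSP of $[M]^3$ with $L$ leaves, the leaf containing a query point can be found in $O(\log\log M)$ worst-case time with $O(L\log M)$ bits. This is the higher-dimensional form of Chan's point location theorem~\cite{C13}.
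\item[(S5)] For $n$ points in planar rank space, exact counting takes $O(n\log\log n)$ space and $O(\log\log n+\log(k+2)/\log\log n)$ time~\cite{CW16}.
\item[(S6)] If every element lies in at most $r$ sets of a family, the elements can be two-colored so that in every set the colors differ by less than $2r$~\cite{BF81}.
\end{description}
We also use the standard reduction of Appendix~A. It replaces a box by at most $8$ orthants, each asked on a stored subset, and multiplies the number of stored points by $O(\lambda^3)$.

As in~\cite{N09}, we first determine the order of magnitude of $k$. An estimate within a polynomial will be enough. The usual method is a binary search over shallow cuttings, with one point location per step. We instead nest the cuttings into a single BSP and perform one point location.

\begin{lemma}\label{le:bsp}
There is a constant $\beta\ge1$ such that, for any $g\ge1$ downward orthants, every box has a BSP with at most $\beta g$ leaves, each contained in one of the orthants or disjoint from all of them.
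\end{lemma}
\begin{proof}
Insert the $xy$-projections of the orthants in order of decreasing height of the apex. Their union is bounded by a staircase. If a new quadrant swallows $r$ convex corners of the staircase, the newly covered region splits into at most $r+1$ rectangles, and at most one convex corner is created. Together with the region that is never covered, this gives a tiling by $O(g)$ rectangles. Above each rectangle a single orthant, or none, is highest. Refine the tiling by (S3), extend the cuts in the $z$-direction, and cut each covered prism at the top of its highest orthant.\qed
\end{proof}

\begin{lemma}\label{le:coarse}
A set $S$ of $m\le n$ points in $[n]^3$ can be stored in $m\lambda^{O(1)}$ words so that, for an orthant with $k$ points, a number $\ell$ with $k\le\ell\le2\alpha(k+1)^2$ is found in $O(\log\log n)$ time.
\end{lemma}
\begin{proof}
Let $k(q)$ be the number of points of $S$ dominated by $q$, and let $N_i=2^{2^i}$. A \emph{problem of stage $i$} consists of a box $X$ and a set $S'\subseteq S$ with $|S'|\le\alpha N_i$ that contains every point of $S$ dominated by a point of $X$. We build a labeled BSP of $X$ as follows.

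In stage $0$ the box $X$ is a leaf with label $2\alpha$. In stage $i\ge1$ we take an $N_{i-1}$-shallow cutting of $S'$, which has at most $\alpha^2N_{i-1}$ cells, and partition $X$ by Lemma~\ref{le:bsp}. A part that is disjoint from all cells becomes a leaf with label $\alpha N_i$. Every $q$ in this part has $N_{i-1}<k(q)\le\alpha N_i=\alpha N_{i-1}^2$, so the label is valid. A part that lies in a cell forms, with the points of $S'$ in that cell, a problem of stage $i-1$.

Let $L_i$ be the largest number of leaves for a problem of stage $i$. Then $L_0=1$ and $L_i\le\alpha^2\beta N_{i-1}L_{i-1}$, so $L_i\le(\alpha^2\beta)^iN_i$. We start with $X=[n]^3$, $S'=S$ and the least $i$ with $m\le N_i$. If $i\ge1$, the first cutting has at most $\alpha m/N_{i-1}$ cells. The whole BSP thus has at most $m(\alpha^2\beta)^i=m\lambda^{O(1)}$ leaves, because $i\le\log\lambda+1$. A query locates its apex by (S4) and returns the label.\qed
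\end{proof}

Polylogarithmic factors in the space are harmless if a structure is built on a sparse sample; Rahul~\cite{R17} uses random samples in this way. We need the more accurate samples given by the classical halving method~\cite{M99}.

\begin{lemma}\label{le:sample}
There are a number $D=O(\lambda^6)$ and sets $P=P_0\supseteq P_1\supseteq\cdots$ with $|P_j|\le n/2^j$ such that $\bigl|\,|P\cap Q|-2^j|P_j\cap Q|\,\bigr|\le2^jD$ for every box $Q$.
\end{lemma}
\begin{proof}
A point lies in $(\lambda+1)^d$ products of dyadic intervals, and a box is a disjoint union of at most $(2\lambda)^d$ such products. By (S6), $P_j$ has a two-coloring whose imbalance in every box is at most $D=2(\lambda+1)^d(2\lambda)^d$. Let $P_{j+1}$ be the smaller color class. Then $2^j|P_j\cap Q|$ and $2^{j+1}|P_{j+1}\cap Q|$ differ by at most $2^jD$, and we sum these differences.\qed
\end{proof}

Let $\cK$ consist of the numbers $2^{2^i}$, from the first one that is at least $\lambda$ to the first one that is at least $n$. For $K\in\cK$ we always write $\kappa=\log K$. Note that $|\cK|=O(\log\lambda)$ and $\kappa<2\lambda$.

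\begin{lemma}\label{le:scale}
There are a constant $c_1\ge1$ and a structure of $O(n)$ bits that, for a box with $k$ points, finds in $O(\log\log n)$ time some $K\in\cK$ with $k\le K\le(k+\lambda)^{c_1}$.
\end{lemma}
\begin{proof}
Apply Appendix~A and Lemma~\ref{le:coarse} to $P_j$. This takes $O(|P_j|\lambda^c)$ words for some constant $c$, which is $O(n)$ bits for $j=\lceil(c+1)\log\lambda\rceil$. For a box $Q$, the sum $\ell$ of at most $8$ labels satisfies $|P_j\cap Q|\le\ell\le16\alpha(k+1)^2$. Hence $k\le2^j(\ell+D)\le\lambda^{O(1)}(k+1)^2$. Return the least $K\in\cK$ with $K\ge\min\{n,2^j(\ell+D)\}$.\qed
\end{proof}

We now turn to exact counting, which we shall apply both to $P$ and to its samples. The next lemma is a range tree of degree $B$, as in~\cite{JMS04}, laid out without pointers as in the wavelet matrix~\cite{CNO15}. The parameter $B\ge2$ is always a power of two.

\begin{lemma}\label{le:exact}
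For $m\le n$ points in rank space and $h=\lceil\log_B(m+1)\rceil$, exact counting takes $O(mB^2h^2)$ bits and $O(h^{d-1})$ time, given one table of $o(n)$ bits that is shared by all instances.
\end{lemma}
\begin{proof}
Let $d=3$. By inclusion and exclusion it suffices to count the points with $x<q_x$, $y<q_y$, $z<q_z$. Write the $x$- and $y$-coordinates with $h$ digits in base $B$, most significant first. Let $A_{0,0}$ list the points by $z$. Obtain $A_{i+1,0}$ from $A_{i,0}$ by a stable sort on the $(i+1)$-th digit of $x$, and $A_{i,j+1}$ from $A_{i,j}$ by a stable sort on the $(j+1)$-th digit of $y$. In $A_{i,j}$ we call these two digits the \emph{next} digits.

For $0\le i,j<h$ we store $O(B^2)$ bit vectors over $A_{i,j}$. There is one for each condition ``less than $c$'' or ``equal to $c$'' on one next digit, and one for each pair of conditions on the two next digits. With the shared table, a vector supports constant time prefix counts in $O(m)$ bits.

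Consider the points with $z<q_z$ that agree with $q_x$ in the first $i$ digits and with $q_y$ in the first $j$ digits. By stability they form an interval $I_{i,j}$ of $A_{i,j}$. A constant number of prefix counts gives $I_{i+1,0}$ from $I_{i,0}$, and $I_{i,j+1}$ from $I_{i,j}$. In each $I_{i,j}$ we count the entries whose next digits are both smaller than those of the query. Every point in the range is counted exactly once. For $d=2$ we omit the coordinate $y$ and the index $j$.\qed
\end{proof}

Let $K\in\cK$ and $B\le K$. A \emph{$K$-counter} for a class of boxes returns the exact count for every box of the class \emph{that contains at most $K$ points}, in time
\[ O\bigl(\log\log n+(\kappa/\log B)^{d-1}\bigr). \]
Building such structures from shallow cuttings is an idea of~\cite{CW16,JL11}.

\begin{lemma}\label{le:counter}
(a) A set of $m\le n$ points in rank space has a $K$-counter for orthants with $O(m(\log m+B^2\kappa^2))$ bits.\\
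(b) A set of $m\le n$ points in $[n]^d$ has a $K$-counter for all boxes with $O(mB^2\lambda^5)$ bits.
\end{lemma}
\begin{proof}
(a) If $m\le K$, use Lemma~\ref{le:exact}. Otherwise take a $K$-shallow cutting for each orientation. Lemma~\ref{le:bsp} and (S4) find a cell that contains the query orthant. The points of each cell are stored by (S1) and Lemma~\ref{le:exact}, with $h=O(\kappa/\log B)$. The cells hold $O(m)$ points in total. Since $m>K\ge B$, pointers have $O(\log m)$ bits.

(b) Apply Appendix~A, (S1) and part (a). There are $O(m\lambda^3)$ stored points, and each costs $O(B^2\lambda^2)$ bits.\qed
\end{proof}

A sample that is $2^j$ times smaller than $P$ can pay for trees of degree $2^{\Omega(j)}$. This is what makes the query time depend on $1/\rho$ and not on $\log k$.

\begin{lemma}\label{le:main}
There is a structure of $O(n)$ bits that, given a box $Q$ and $\rho$, does one of the following.\\
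(a) It returns a $\rho$-approximate answer in $O(\log\log n+\tau^{d-1})$ time. This happens only if $k\ge\lambda$.\\
(b) It returns, in $O(\log\log n)$ time, some $K\in\cK$ with $k\le K$ and $\kappa=O((1+\tau)\log\lambda)$.
\end{lemma}
\begin{proof}
We store the structure of Lemma~\ref{le:scale}. For every $K\in\cK$ and every $j$ with $12\log\lambda<j\le\kappa$, we store the $K$-counter of Lemma~\ref{le:counter}(b) for $P_j$ with $B=2^{\lfloor j/4\rfloor}$. The total number of bits is
\[ O(n)+O\Bigl(\log\lambda\sum_{j>12\log\lambda}n2^{-j}\,2^{j/2}\lambda^5\Bigr)=O(n). \]
A query obtains $K$ from Lemma~\ref{le:scale} and puts $j=\lfloor\rho\kappa/(4c_1)\rfloor$. Suppose that $j\le12\log\lambda$. Then $\rho\kappa=O(\log\lambda)$. Also $\kappa=O(\log(k+\lambda))$, so we are in case (b).

Suppose that $j>12\log\lambda$. Since $|P_j\cap Q|\le k\le K$, the counter computes $|P_j\cap Q|$, and we return $2^j|P_j\cap Q|$. We have $k+\lambda\ge2^{\kappa/c_1}\ge2^{4j/\rho}>\lambda^{48}$. Hence $k\ge\lambda$ and $k^2\ge k+\lambda$, which gives $k^\rho\ge2^{2j}$. By Lemma~\ref{le:sample} the error is at most $2^jD\le2^{2j}/2\le k^\rho/2$. Finally, $\kappa/\log B=O(\kappa/j)$. This is $O(1/\rho)$ by the choice of $j$, and it is $O(\log k/\log\lambda)$ because $\kappa\le2c_1\log k$.\qed
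\end{proof}

\begin{theorem}\label{th:2d}
For $n$ points in $[n]^2$ there is an $O(n\log\log n)$ space data structure that, given a rectangle and any $\rho\in[0,1)$, returns a $\rho$-approximate answer in $O(\log\log n+\tau)$ time.
\end{theorem}
\begin{proof}
Use Lemma~\ref{le:main}. In case (b), count exactly by (S5) in time $O(\log\log n+\kappa/\log\lambda)=O(\log\log n+\tau)$.\qed
\end{proof}

\subsection{Space-Efficient Counting in 3-D}\label{sec:space}

By Lemma~\ref{le:main} it remains to provide small $K$-counters for $P$ itself. From here on we fix a constant $\delta\in(0,1/4)$, and $B$ is the least power of two with $B\ge\lambda^\delta$. Then $\log B=\Theta(\log\lambda)$. So in case (b) of Lemma~\ref{le:main}, a $K$-counter gives the exact answer in $O(\log\log n+\tau^{d-1})$ time.

\begin{theorem}\label{th:dom}
For $n$ points in $[n]^d$, $d\in\{2,3\}$, there is an $O(n)$ space data structure that, given an orthant and any $\rho\ge(\log n)^{\eps-1/2}$, returns a $\rho$-approximate answer in $O(\log\log n+\tau^{d-1})$ time.
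\end{theorem}
\begin{proof}
Let $\eps<1/2$, $\delta=\eps/2$, $\kappa_0=\lfloor\sqrt\lambda/B\rfloor$ and $K_0=2^{\kappa_0}$. In case (b) of Lemma~\ref{le:main} we have $\kappa=O(\lambda^{1/2-\eps}\log\lambda)$, so $K\le K_0$ for large $n$.

Take a $K_0$-shallow cutting of $P$. With $O(n)$ words, Lemma~\ref{le:bsp}, (S4) and (S1) find a cell containing the query and translate the query into the rank space of that cell. For each cell we store the counters of Lemma~\ref{le:counter}(a) for all $K\in\cK$ with $K\le K_0$. The values of $\kappa$ form a geometric sequence. Hence the counters take $O(\kappa_0\log\lambda+B^2\kappa_0^2)=O(\lambda)$ bits for each of the $O(n)$ points in the cells.\qed
\end{proof}
The answer is exact unless $k\ge\lambda$. So $\rho=1/2$ gives relative error at most $1/\sqrt{\log n}$, which proves the claim about $(1+\eps)$-approximation in the introduction.

For general boxes we adapt the grid recursion that Chan, Larsen and P\u{a}tra\c{s}cu~\cite{CLP11}, following~\cite{ABR00}, use for reporting. They keep one extreme point of each grid cell; we keep $K$ of them.

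\begin{lemma}\label{le:five}
A set of $m\le n$ points in 3-D rank space has a $K$-counter with $O(mB^5\kappa\lambda)$ bits for the boxes whose $z$-range is a half-line.
\end{lemma}
\begin{proof}
For $s\in\{0,1,2\}$, let $\cQ_s$ be the class of boxes whose $z$-range is a half-line and in which at least $2-s$ of the other two ranges are half-lines. Let $\mu_i=7\kappa B^i$ and $M_i=2^{\mu_i}$. We prove the following statement by induction on $s+i$.
\begin{quote}
$H(s,i)$: if $m\le M_i$, there is a $K$-counter for $\cQ_s$ with $O(mB^{s+2}\kappa\mu_i)$ bits.
\end{quote}
The lemma is $H(2,i)$ for the least $i$ with $\mu_i\ge\lambda$, since then $\mu_i=O(B\lambda)$. This $i$ is at most $\lceil1/\delta\rceil$, so the hidden constants may depend on $s$ and $i$.

$H(0,i)$ follows from Lemma~\ref{le:counter}(a), and $H(s,0)$ from Lemma~\ref{le:exact}. Let $s,i\ge1$. We may assume that $m>M_{i-1}$. Then coordinates and pointers have $O(\log m)=O(\mu_i)$ bits. If $s=1$, we may assume that the $y$-range is a half-line, by keeping a second copy with $x$ and $y$ exchanged.

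Let $C=M_{i-1}/K^6$. Then $\log C\ge\mu_{i-1}/7$, so a tree of degree $C$ on the $x$-coordinates has height at most $7B$. Consider an internal node $v$ with $m_v$ points. Its children divide these points into \emph{columns}. We also cut the $y$-axis into \emph{rows} that contain $M_{i-1}$ of the points each, except that the last row may contain fewer. We store the following at $v$, together with (S1) for each column, for each row, and for the row boundaries.
\begin{enumerate}
\item For each column, a counter given by $H(s-1,i)$.
\item For each row, a counter given by $H(s,i-1)$.
\item If there are at least two rows, the counter of Lemma~\ref{le:counter}(b) for a set $G_v$. This set contains the $K$ lowest and the $K$ highest points in $z$ of every intersection of a row and a column, or all its points if there are fewer.
\end{enumerate}
Items 1 and 2 take $O(B^{s+1}\kappa\mu_i)$ bits per point, because $\mu_i=B\mu_{i-1}$. In item 3 we have $|G_v|\le2KC\lceil m_v/M_{i-1}\rceil\le4m_v/K^5$. Since $K\ge\lambda$, this item takes $O(m_vB^2)$ bits. Summing over the $O(B)$ levels gives the space bound.

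If the $x$-range of a query is a single value, we inspect the one point with that coordinate. Otherwise let $v$ be the lowest node that contains the $x$-range. The parts of the query in the one or two rows containing the finite endpoints of its $y$-range are counted by item 2. The rest of the $y$-range consists of whole rows, and it is still a half-line if $s=1$. Within the first and the last column that the query meets, the $x$-range is a half-line. So the remaining parts in these two columns belong to $\cQ_{s-1}$ and are counted by item 1.

What is left is a union of whole row--column intersections, cut by a half-line in $z$. It contains at most $K$ points, so all of them belong to $G_v$, and item 3 counts them. The query makes $O(1)$ calls to counters, each for a range with at most $K$ points.\qed
\end{proof}

A binary tree on the $z$-axis would now cost a factor $\lambda$. This is too much when $\kappa$ is large, so in that case we use only about $\lambda/\kappa$ levels and bridge the gaps between them with planar queries.

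\begin{theorem}\label{th:3d}
For $n$ points in $[n]^3$ there is an $O(n\log^{1+\eps}n)$ space data structure that, given a box and any $\rho\in[0,1)$, returns a $\rho$-approximate answer in $O(\log\log n+\tau^2)$ time.
\end{theorem}
\begin{proof}
Let $\eps<1$ and $\delta=\eps/8$. It suffices to build a $K$-counter for all boxes with $O(nB^7\lambda^2)$ bits for each $K\in\cK$. The total is then $O(nB^7\lambda\log\lambda)=O(n\lambda^{1+\eps})$ words.

If $\kappa\le B^2$, apply Appendix~A to the $z$-axis alone and use (S1) and Lemma~\ref{le:five}. This takes $O(\lambda\cdot nB^5\kappa\lambda)=O(nB^7\lambda^2)$ bits.

Let $\kappa>B^2$ and $h=\lceil\kappa/\log B\rceil$; note that $h\ge\log\lambda$. For every multiple $i\ge0$ of $h$ with $B^i\le n$, cut the $z$-axis into blocks of length $B^i$, and store each block by (S1) and Lemma~\ref{le:five}. There are $O(\lambda/\kappa)$ values of $i$, so this takes $O(nB^5\lambda^2)$ bits.

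Call an interval $[uB^t,u'B^t)$ \emph{canonical} if $0<u'-u\le B$ and $1\le B^t\le n$. Each $z$-coordinate lies in $O(B^2\lambda)$ canonical intervals. For each canonical interval, take the $xy$-projections of its points. Place all these sets side by side in one planar set of $O(nB^2\lambda)$ points, and store it by (S1) and (S5). This takes $O(nB^2\lambda^2\log\lambda)$ bits. A box with a canonical $z$-range and at most $K$ points is now counted in $O(\log\lambda+\kappa/\log\lambda)=O(h)$ time.

Let the $z$-range of a query be $[z_1,z_2)$, and let $i$ be the largest multiple of $h$ with $B^i\le z_2-z_1$. Round $z_1$ up and $z_2$ down to multiples of $B^i$. The two pieces that are cut off are a suffix and a prefix of a block, so the block counters handle them. The middle piece is shorter than $B^{i+h}$. We split it into at most $2h$ canonical intervals as follows. For $t=i,i+1,\dots$, if its length is at most $B^{t+1}$, it is canonical or empty and we stop. Otherwise we cut off at most two canonical intervals so that its endpoints become multiples of $B^{t+1}$. The planar queries take $O(h^2)$ time in total, as a $K$-counter requires.\qed
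\end{proof}

For fixed $\rho$, the following extension again matches the emptiness bounds of~\cite{CLP11}.

\begin{corollary}
For every constant $d\ge4$, $\rho$-approximate queries in $[n]^d$ can be answered in $O((\log n/\log\log n)^{d-3}(\log\log n+\tau^2))$ time with $O(n\log^{d-2+\eps}n)$ space.
\end{corollary}
\begin{proof}
Use canonical intervals, with a sufficiently small $\delta$, on the last $d-3$ axes. Place the resulting 3-D sets side by side in one instance of Theorem~\ref{th:3d} with $O(n(B^2\lambda)^{d-3})$ points. A query splits into $r=O((\lambda/\log\lambda)^{d-3})$ disjoint 3-D queries. Asking them with exponent $1/2$ gives an estimate between $k/2$ and $3k/2$. This estimate certifies either that $k^{\rho/2}\ge r$ or that $\rho\log(k+2)=O(\log\lambda)$. In the first case we ask them with exponent $\rho/2$, and the total error is at most $rk^{\rho/2}/2\le k^\rho/2$. In the second case we ask them with exponent $0$.\qed
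\end{proof}

\section{Lower Bounds in 2-D and 3-D}\label{sec:lb}

We use two cell-probe bounds for cells of logarithmic size.
\begin{description}
\item[(L1)] Given $N$ keys colored red or blue in a universe of size $N^{\gamma}$, where $\gamma>1$ is a constant, finding the color of the predecessor with $N\log^{O(1)}N$ cells takes $\Omega(\log\log N)$ probes~\cite{PT06}. As a consequence, the same bound holds for rectangle emptiness for $N$ points in $[N]^2$; see~\cite{CLP11}.
\item[(L2)] Exact dominance counting for $N$ points in planar rank space with $S\ge N$ cells takes $\Omega(\log N/\log(S\log N/N))$ probes~\cite{P07,P11}.
\end{description}
J{\o}rgensen and Larsen~\cite{JL11} proved an output-sensitive form of (L2) for range selection. We obtain one for approximate counting by a direct reduction.

\begin{theorem}\label{th:lb}
Let $2\le K\le n$ and $\rho\in[0,1)$. Consider a structure with $n\log^{O(1)}n$ cells of $O(\log n)$ bits that gives $\rho$-approximate answers for rectangles in $[n]^2$, or for orthants in $[n]^3$. On some input and some query with $k\le K$ it makes
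\[ \Omega\Bigl(\log\log n+\min\Bigl\{\frac1\rho,\ \frac{\log K}{\log\log n}\Bigr\}\Bigr) \]
probes.
\end{theorem}
\begin{proof}
Suppose that all queries with $k\le K$ take at most $t$ probes. Then emptiness can be decided with $t$ probes, since a query that runs longer is nonempty. For rectangles, (L1) gives $t=\Omega(\log\log n)$.

For orthants, map a string $u\in\{1,2,3\}^i$, $i\le\lambda$, to $p(u)=\sum_{j\le i}2^{\lambda-j}e_{u_j}\in[n]^3$, where $e_1,e_2,e_3$ are the unit vectors. If $v$ has length $\lambda$, then $p(v)$ dominates $p(u)$ exactly when $u$ is a prefix of $v$. Indeed, at a first mismatch $j$, the term $2^{\lambda-j}$ exceeds the sum of all later terms. Now take $N=\lfloor n/(8\lambda)\rfloor$ colored keys in the universe $[3^\lambda]$, written in ternary. The values with a red predecessor form at most $N$ intervals, and each interval is a union of at most $4\lambda$ prefix classes. Store $p(u)$ for these prefixes $u$, and pad the set with points of coordinate sum at least $n$, which no $p(v)$ dominates. An emptiness query at $p(v)$ finds the color of the predecessor of $v$. Since $3^\lambda>N^{3/2}$, (L1) again gives $t=\Omega(\log\log n)$.

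We prove the second term for planar dominance queries, a special case of both problems. We may assume that the minimum in the theorem is at least $16$. Put $R=\lfloor K^\rho\rfloor+1$; then $R\lambda\le K^{1/4}$. Let $B$ now be the power of two with $\sqrt K/2<B\le\sqrt K$, and let $N=\lfloor n/(4R\lambda)\rfloor$. Then $N\ge n^{3/4}/5\ge B$.

Take any $N$ points in planar rank space. The algorithm of Lemma~\ref{le:exact} counts exactly using $h$ sequences of $N$ digits, where $h\le\lambda$ and $h=O(\lambda/\log K)$. It needs $O(h)$ operations of the form ``how many of the first $p$ digits of a sequence are smaller than $c$?'' Cut each sequence into blocks of length $B$, and tabulate the answers at all block boundaries in $O(hN)$ cells. Each operation then reduces to a dominance query within one block, viewed as a set of at most $B$ points (position, digit) in $[B]^2$.

There are $G\le2hN/B$ blocks. Translate block $g\in[G]$ by $(gB,(G-1-g)B)$. A point in the square of block $g$ now dominates no point of another block. Refine the grid by a factor $R$, and replace each point by $R$ points on the diagonal of its unit square. The result has at most $n/4$ points and fits in $[n/2]^2$. Pad it to $n$ points in the upper right quarter of $[n]^2$, and store it in the given structure. Each query that we need contains at most $BR\le K$ points, and its count is a multiple of $R$. The error is at most $K^\rho/2<R/2$, so rounding gives the exact value.

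We have thus solved exact counting for $N$ points with $NR\lambda^{O(1)}$ cells and $O(h(t+1))$ probes. By (L2), $h(t+1)=\Omega(\lambda/\log(R\lambda))$. Therefore $t+1=\Omega(\log K/(\rho\log K+\log\lambda))$, which is the second term.\qed
\end{proof}

We have not determined whether the term $\tau^2$ in 3-D is necessary. Replacing each point by about $n^\rho$ copies turns a $\rho$-approximate structure into an exact one for $N\approx n^{1-\rho}$ points, with $N^{1/(1-\rho)}\log^{O(1)}N$ space. An improvement of $\tau^2$ would therefore improve the range tree trade-off for exact 3-D counting. In the other direction, a matching lower bound at $\rho=0$ would be $\Omega((\log n/\log\log n)^2)$. To our knowledge, no superlogarithmic cell-probe bound is known for an explicit static problem with polynomially many queries.

\section*{Appendix A. From Boxes to Orthants}

Let $S\subseteq[n]^3$ and let $[x_1,x_2]$ be the $x$-range of a query. If $x_1=x_2$, the range is a dyadic interval. Otherwise let $I'$ and $I''$ be the halves of the smallest dyadic interval that contains it. They are found in constant time from the highest bit in which $x_1$ and $x_2$ differ. The range is the disjoint union of $I'\cap[x_1,\infty)$ and $I''\cap(-\infty,x_2]$.

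Hence, if the points of each dyadic $x$-interval are stored as a separate set, the query becomes at most two queries whose $x$-ranges are half-lines. Each point is stored $\lambda+1$ times. Doing this on all three axes gives at most $8$ orthant queries on sets of total size $|S|(\lambda+1)^3$. Each nonempty set is stored for all orientations and is found through a perfect hash table~\cite{FKS84}.

\begin{thebibliography}{99}
\bibitem{A08} P. Afshani, {\em On Dominance Reporting in 3D}, Proc. ESA 2008, 41--51.
\bibitem{AHZ10} P. Afshani, C. Hamilton, N. Zeh, {\em A General Approach for Cache-Oblivious Range Reporting and Approximate Range Counting}, Comput. Geom. 43(8) (2010).
\bibitem{AT18} P. Afshani, K. Tsakalidis, {\em Optimal Deterministic Shallow Cuttings for 3-d Dominance Ranges}, Algorithmica 80(11): 3192--3206 (2018).
\bibitem{ABR00} S. Alstrup, G. S. Brodal, T. Rauhe, {\em New Data Structures for Orthogonal Range Searching}, Proc. FOCS 2000, 198--207.
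\bibitem{ABR01} S. Alstrup, G. S. Brodal, T. Rauhe, {\em Optimal Static Range Reporting in One Dimension}, Proc. STOC 2001, 476--482.
\bibitem{DF92} F. d'Amore, P. G. Franciosa, {\em On the Optimal Binary Plane Partition for Sets of Isothetic Rectangles}, Inf. Process. Lett. 44(5) (1992).
\bibitem{AT07} A. Andersson, M. Thorup, {\em Dynamic Ordered Sets with Exponential Search Trees}, J. ACM 54(3): 13 (2007).
\bibitem{BF02} P. Beame, F. E. Fich, {\em Optimal Bounds for the Predecessor Problem and Related Problems}, J. Comput. Syst. Sci. 65(1): 38--72 (2002).
\bibitem{BF81} J. Beck, T. Fiala, {\em ``Integer-Making'' Theorems}, Discrete Appl. Math. 3(1): 1--8 (1981).
\bibitem{C13} T. M. Chan, {\em Persistent Predecessor Search and Orthogonal Point Location on the Word RAM}, ACM Trans. Algorithms 9(3) (2013).
\bibitem{CLP11} T. M. Chan, K. G. Larsen, M. P\u{a}tra\c{s}cu, {\em Orthogonal Range Searching on the RAM, Revisited}, Proc. SoCG 2011; arXiv:1103.5510.
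\bibitem{CW16} T. M. Chan, B. T. Wilkinson, {\em Adaptive and Approximate Orthogonal Range Counting}, ACM Trans. Algorithms 12(4) (2016).
\bibitem{CNO15} F. Claude, G. Navarro, A. Ord\'o\~nez, {\em The Wavelet Matrix: An Efficient Wavelet Tree for Large Alphabets}, Inf. Syst. 47 (2015).
\bibitem{DK94} M. Dietzfelbinger, A. Karlin, K. Mehlhorn, F. Meyer auf der Heide, H. Rohnert, R. E. Tarjan, {\em Dynamic Perfect Hashing: Upper and Lower Bounds}, SIAM J. Comput. 23(4) (1994).
\bibitem{FKS84} M. L. Fredman, J. Koml\'os, E. Szemer\'edi, {\em Storing a Sparse Table with $O(1)$ Worst Case Access Time}, J. ACM 31(3) (1984).
\bibitem{JMS04} J. JaJa, C. W. Mortensen, Q. Shi, {\em Space-Efficient and Fast Algorithms for Multidimensional Dominance Reporting and Counting}, Proc. ISAAC 2004, 558--568.
\bibitem{JL11} A. G. J{\o}rgensen, K. G. Larsen, {\em Range Selection and Median: Tight Cell Probe Lower Bounds and Adaptive Data Structures}, Proc. SODA 2011.
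\bibitem{M99} J. Matou\v{s}ek, {\em Geometric Discrepancy}, Springer, 1999.
\bibitem{M06} C. W. Mortensen, {\em Data Structures for Orthogonal Intersection Searching and Other Problems}, Ph.D. thesis (2006).
\bibitem{MPP05} C. W. Mortensen, R. Pagh, M. P\u{a}tra\c{s}cu, {\em On Dynamic Range Reporting in One Dimension}, Proc. STOC 2005, 104--111.
\bibitem{N09} Y. Nekrich, {\em Data Structures for Approximate Orthogonal Range Counting}, arXiv:0906.2738 (2009).
\bibitem{PY92} M. S. Paterson, F. F. Yao, {\em Optimal Binary Space Partitions for Orthogonal Objects}, J. Algorithms 13(1) (1992).
\bibitem{P07} M. P\u{a}tra\c{s}cu, {\em Lower Bounds for 2-Dimensional Range Counting}, Proc. STOC 2007, 40--46.
\bibitem{P11} M. P\u{a}tra\c{s}cu, {\em Unifying the Landscape of Cell-Probe Lower Bounds}, SIAM J. Comput. 40(3) (2011); arXiv:1010.3783.
\bibitem{PT06} M. P\u{a}tra\c{s}cu, M. Thorup, {\em Time-Space Trade-Offs for Predecessor Search}, Proc. STOC 2006.
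\bibitem{PT14} M. P\u{a}tra\c{s}cu, M. Thorup, {\em Dynamic Integer Sets with Optimal Rank, Select, and Predecessor Search}, Proc. FOCS 2014.
\bibitem{R17} S. Rahul, {\em Approximate Range Counting Revisited}, Proc. SoCG 2017, 55:1--55:15.
\bibitem{W83} D. E. Willard, {\em Log-Logarithmic Worst-Case Range Queries are Possible in Space $\Theta(N)$}, Inf. Process. Lett. 17(2) (1983).
\end{thebibliography}
\end{document}
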